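\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\BC{{\mathbb C}}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\def\NN{{\mathcal N}}
\def\w{\omega}
\def\G{\Gamma}
\def\g{\gamma}
\def\tw{\vartheta}
\def\ee{{\mathbf e}}
\def\<{\langle}
\def\>{\rangle}
\def\End{\mathop{\rm End}}
\def\Hom{\mathop{\rm Hom}}
\def\Aut{\mathop{\rm Aut}}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hfill$\square$\medskip}
\newcommand{\M}[1]{{#1\mbox{-\bf Mod}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Cubic Spaces and Gauge Equivalence of Twisted Quantum Doubles of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

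In this paper we classify the twisted quantum doubles $D^\w(G)$ of finite abelian groups up to gauge equivalence, with no restriction on the cocycle $\w$ or on the order of $G$. The classifying objects are finite abelian groups carrying a trilinear form, together with a function which is quadratic up to a correction determined by the form. The same objects turn out to classify all non-degenerate braided fusion categories of nilpotency class at most two, and we work in that generality.

The algebras $D^\w(G)$ were introduced by Dijkgraaf, Pasquier and Roche \cite{DPR} in order to describe the modules over the fixed points of a finite group acting on a holomorphic vertex operator algebra. Different groups and cocycles can lead to the same braided category. This led Mason and Ng \cite{MN} to pose the following problem:
\begin{quote}
(*)\quad decide when $\M{D^{\w_1}(G_1)}$ and $\M{D^{\w_2}(G_2)}$ are braided equivalent.
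\end{quote}
They solved it for commutative doubles. In that case the group-like elements form a group $\G^\w$ with a non-degenerate quadratic form $q_\w$. The space $(\G^\w,q_\w)$ is a complete invariant, and the spaces which occur are those with a metabolizer. But the double of an abelian group is commutative only when a certain alternating trilinear form attached to $\w$ vanishes, and this excludes at least half of the cohomology classes once $G$ has rank three.

Much has been learned about (*) since. Naidu \cite{Na}, Naidu and Nikshych \cite{NN} and Uribe \cite{Ur} gave criteria valid for all finite groups. These assert the existence of a normal abelian subgroup and of suitable cochains, and they do not supply an invariant. Goff, Mason and Ng \cite{GMN} settled the groups of order 8, and Li and Liu \cite{LL} compared twisted doubles of abelian groups with untwisted doubles. Recently Luo and Tian \cite{LT} showed that already for $G=\BZ_p^3$, $p\ge5$, the modular data and the invariants of all two-component links fail to determine the category.

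Let us describe the invariant which replaces $(\G^\w,q_\w)$. Say that a non-degenerate braided fusion category $\CC$ has {\em class two} if its adjoint subcategory is pointed. This includes the pointed categories, all twisted doubles of abelian groups, the doubles of nilpotent groups of class two, and products of Ising categories. Let $U$ be the universal grading group of $\CC$. On a product of three simple objects the two adjacent monodromies commute up to a scalar, and this scalar defines a skew-symmetric trilinear form
$$
\psi:U\times U\times U\longrightarrow \BQ/\BZ .
$$
For $u\in U$ let $q(u)\subseteq\BQ/\BZ$ be the set of twists of the simple objects of degree $u$. For a double of an abelian group, $U$ is the character group of $\G^\w$, and $\psi$ and $q$ are given by closed formulae in $\w$ (Proposition \ref{double}).

Our main result has two parts. First, {\em the triple $(U,\psi,q)$ is a complete invariant of $\CC$} (Theorem \ref{main}). This answers (*) whenever at least one of the two groups is abelian, and for $\psi=0$ it is the theorem of Mason and Ng. Second, {\em we determine exactly which triples occur} (Theorem \ref{exist}). We call them {\em cubic spaces}. The essential condition is that, in suitable coordinates and modulo its indeterminacy,
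$$
q(x)=P(x)+\sum_{\substack{i<j<k\\ d_{ijk}\ {\rm even}}}\frac{x_ix_jx_k}{2d_{ijk}}
-\frac18\sum_{i<j}\epsilon_{ij}[x_i][x_j]+\frac1{16}\sum_i\epsilon_{ii}[x_i].
$$
Here $P$ is a quadratic form, $[x]\in\{0,1\}$ is the parity of $x$, and the integers $d_{ijk}$ and $\epsilon_{ij}$ are read off from $\psi$. All of the correction terms belong to the prime 2.

It follows (Theorem \ref{metab}) that for a finite abelian group $G$ the following data are equivalent:
\begin{enumerate}
\item[(a)] an orbit of $\Aut(G)$ on the whole of $H^3(G,\BC^*)$;
\item[(b)] an isomorphism class of cubic spaces with $\psi$ alternating, equipped with a metabolizer $L$ such that $U/L\cong G$.
\end{enumerate}
Passing to the gauge equivalence class amounts to forgetting $L$. Mason and Ng showed that for abelian cocycles on a homogeneous $p$-group, $p$ odd, gauge equivalence classes are just $\Aut(G)$-orbits. Nikshych \cite{Ni2} has related results for the space $G\times\widehat G$, which include $p=2$ and a counterexample with mixed exponents. We prove the orbit statement for all cocycles and all primes, and show that among abelian $p$-groups of rank at least four it characterizes the homogeneous ones (Theorem \ref{homog}). We do not determine the remaining groups of rank two or three for which it holds, nor do we treat doubles of class greater than two.

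Several ideas are borrowed. Powers of twists and commutators of monodromies were used by Wang and Levin \cite{WL} to separate the cohomology classes of a fixed abelian group, with the charges labeled in advance. Wang, Lin and Gu \cite{WLG} gave a fermionic version. The way in which we add and subtract categories comes from the work of Lan, Kong and Wen \cite{LKW} on minimal extensions, and the minimal extensions of pointed super-Tannakian categories were analyzed by Nikshych \cite{Ni1}. Equivalences are obtained from algebras by a theorem of Davydov, Nikshych and Ostrik \cite{DNO}.

Section \ref{s2} contains background. We construct the invariant in section \ref{s3} and prove that it is complete in section \ref{s4}. Section \ref{s5} determines its range, and section \ref{s6} deals with metabolizers and homogeneous groups.

\section{Twisted Quantum Doubles And Braided Categories}\label{s2}

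We put $\ee(t)=e^{2\pi it}$, and usually write roots of unity additively as elements of $\BQ/\BZ$. A {\em quadratic form} on an abelian group is a function $Q$ with values in $\BQ/\BZ$ such that $Q(nx)=n^2Q(x)$ and $b_Q(x,y)=Q(x+y)-Q(x)-Q(y)$ is bilinear.

From now on a {\em category} is a non-degenerate braided fusion category over $\BC$ of integer Frobenius-Perron dimension, and an {\em equivalence} is a braided tensor equivalence. A category has a unique ribbon structure with positive dimensions \cite[8.23, 8.24]{ENO}. We write $\ee(\tw(X))$ for the twist of a simple object $X$, and $m_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy. Let $\G$ be the group of invertible objects. If $\g\in\G$ and $X$ is simple, then $m_{\g,X}$ is a scalar $\ee(\<\g,X\>)$, and
\begin{equation}\label{bal}
\tw(\g\otimes X)=\tw(\g)+\tw(X)+\<\g,X\>,\qquad \tw(X^*)=\tw(X).
\end{equation}
We use the following known facts.
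\begin{enumerate}
\item[(F1)] The centralizer of a fusion subcategory $\DD\subseteq\CC$ has dimension $\dim\CC/\dim\DD$ \cite{Mu}.
\item[(F2)] The group of any faithful grading of $\CC$ is a quotient of the universal grading group $U$, and the components of such a grading have equal dimension. The trivial component of the universal grading is the adjoint subcategory $\CC_{ad}$. The number $\<\g,X\>$ depends on $X$ only through its degree, and defines a perfect pairing $\G\times U\to\BQ/\BZ$. In particular $\CC_{ad}$ is the centralizer of $\G$ \cite{GN}.
\item[(F3)] Pointed categories correspond to non-degenerate quadratic spaces $(E,Q)$, with $E=\G$ and $Q=\tw$ \cite{JS}.
\item[(F4)] Let $B\subseteq\G$ be an {\em isotropic} subgroup, that is, $\tw|_B=0$. Then $\bigoplus_{\g\in B}\g$ is a connected \'etale algebra, and its local modules form a category $\CC_B$ of dimension $\dim\CC/|B|^2$. The free module functor from the centralizer of $B$ to $\CC_B$ is braided, preserves twists, and is left adjoint to the forgetful functor. Every simple object of $\CC_B$ is a summand of an object in its image. A connected \'etale algebra of dimension $d$ in $\CC_B$ is a connected \'etale algebra of dimension $d|B|$ in $\CC$ (\cite[\S3]{DGNO}, \cite[\S3]{DMNO}).
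\item[(F5)] Suppose that a connected \'etale algebra in $\CC_1\boxtimes\CC_2^{rev}$ has no non-trivial simple summand of the form $X\boxtimes 1$ or $1\boxtimes Y$. Then its underlying object is $\bigoplus_X X\boxtimes F(X)^*$, where $F:\DD_1\to\DD_2$ is an equivalence between fusion subcategories $\DD_i\subseteq\CC_i$ and $X$ runs over the simple objects of $\DD_1$ \cite[Theorem 3.6]{DNO}.
\end{enumerate}

Now let $G$ be a finite group and $\w$ a normalized 3-cocycle. We follow the conventions of \cite{MN}. The algebra $D^\w(G)$ has basis $e(g)\otimes x$, and its multiplication and comultiplication are twisted respectively by
$$
\theta_g(x,y)=\frac{\w(g,x,y)\,\w(x,y,g^{xy})}{\w(x,g^x,y)},\qquad
\mu_x(g,h)=\frac{\w(g,h,x)\,\w(x,g^x,h^x)}{\w(g,x,h^x)},
$$
where $g^x=x^{-1}gx$. Its modules form a category of dimension $|G|^2$, and two doubles are gauge equivalent exactly when these categories are equivalent (cf.\ \cite{GMN}). A module $X$ is graded by $G$, and the centralizer of $g$ acts on $X_g$ by a $\theta_g$-projective representation $\rho$. The braiding sends $v\otimes v'$ to $gv'\otimes v$ for $v\in X_g$, and the twist acts on $X_g$ as $\rho(g)$. Since $\theta_g(g,g^j)=\w(g,g^j,g)$, we have
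\begin{equation}\label{power}
\rho(g)^n=\rho(g^n)\prod_{j=1}^{n-1}\w(g,g^j,g).
\end{equation}
Our last quoted fact is the reconstruction of a double from a Lagrangian subcategory (\cite[\S4]{DGNO}, \cite{NN}).
\begin{enumerate}
\item[(F6)] The rule $(G,[\w])\mapsto(\M{D^\w(G)},\widehat G)$ is a bijection from isomorphism classes of pairs with $G$ abelian to equivalence classes of pairs $(\CC,\Lambda)$, where $\Lambda\subseteq\G$ is isotropic and $|\Lambda|^2=\dim\CC$.
\end{enumerate}

\begin{remark}\label{crit}{\rm
Suppose that a subgroup $\Lambda\subseteq\G$ centralizes itself and $|\Lambda|^2=\dim\CC$. By (F1) it spans its own centralizer, which contains $\CC_{ad}$ by (F2). So $\CC$ has class two. This applies to $D^\w(G)$ for abelian $G$, with $\Lambda=\widehat G$. It also applies to $D(G)$ for $G$ nilpotent of class two, with $\Lambda=[G,G]\times\widehat G$. Note that a non-degenerate braided fusion category with pointed adjoint subcategory automatically has integer dimension.}
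\end{remark}

\section{The Invariant $(U,\psi,q)$}\label{s3}

Let $\CC$ have class two. Write $A$ for the group of simple objects of $\CC_{ad}$, so that $A$ is the kernel of the degree map $\deg:\G\to U$. Let $M$ be the image of this map, put $V=U/M$, and write $\bar u$ for the class of $u$ in $V$.

\begin{lem}\label{twists}
\begin{enumerate}
\item[\rm(i)] The pairing identifies $A$ with $\widehat V$. There is a unique $z\in V$ such that $\tw(a)=\<a,z\>$ for all $a\in A$, and $2z=0$.
\item[\rm(ii)] The twists of the simple objects of degree $u$ form a coset $q(u)$ of $\frac1{n(u)}\BZ/\BZ$, where $n(u)$ is the order of $\bar u+z$.
\item[\rm(iii)] Let $\bar u_0=z$, so that $q$ is single-valued on $u_0+M$. For $m,m'\in M$ put
\begin{equation}\label{b}
b(m,m')=q(u_0+m+m')-q(u_0+m)-q(u_0+m')+q(u_0).
\end{equation}
Then $b$ is a non-degenerate bilinear form on $M$, and for $\g\in\G$
\begin{equation}\label{recover}
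b(\deg\g,m)=\<\g,m\>,\qquad \tw(\g)=q(u_0+\deg\g)-q(u_0)-\<\g,u_0\>.
\end{equation}
\end{enumerate}
\end{lem}
\pf (i) We have $\<\g,\deg\g'\>=\<\g',\deg\g\>$, so $A$ is the annihilator of $M$. By (\ref{bal}), $\tw$ is additive on $A$ and $\tw(-a)=\tw(a)$.

(ii) If $X$ and $Y$ are simple of degree $u$, then $X\otimes Y^*$ contains some $a\in A$, whence $X\cong a\otimes Y$. Moreover $\tw(a\otimes Y)=\tw(Y)+\<a,\bar u+z\>$.

(iii) By (\ref{bal}), $q(u+\deg\g)=q(u)+\tw(\g)+\<\g,u\>$ for $u\in u_0+M$. This gives (\ref{recover}), and the rest follows from (F2). \qed

We suppress associators and identity morphisms from the notation. A trilinear form is {\em skew-symmetric} if it changes sign when two arguments are exchanged. It need not be alternating.

\begin{prop}\label{form}
There is a skew-symmetric trilinear form $\psi$ on $U$ such that
\begin{equation}\label{comm}
m_{Y,Z}\,m_{X,Y}=\ee\big(\psi(\deg X,\deg Y,\deg Z)\big)\,m_{X,Y}\,m_{Y,Z}
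\end{equation}
on $X\otimes Y\otimes Z$, for all simple $X,Y,Z$. Its radical is $M$, and
\begin{equation}\label{char}
\psi(u,v,v)=\psi(u,v,z).
\end{equation}
A simple object is invertible if, and only if, its degree lies in the radical.
\end{prop}
\pf Since $X^*\otimes X$ lies in $\CC_{ad}$, duality gives
$$
\End(X\otimes Y)=\bigoplus_{a\in A}T_a,\qquad T_a\cong\Hom(X,X\otimes a)\otimes\Hom(a\otimes Y,Y),
$$
where $T_a$ consists of the composites $X\otimes Y\to X\otimes a\otimes Y\to X\otimes Y$ of such morphisms. Non-zero elements of $T_a$ are invertible. For a simple object $W$ we have $m_{W,X\otimes a}=\ee(\<a,W\>)m_{W,X}$ and $m_{a\otimes Y,W}=\ee(\<a,W\>)m_{Y,W}$. By naturality, $t\in T_a$ therefore satisfies
\begin{equation}\label{weight}
m_{W,X}\,t=\ee(-\<a,W\>)\,t\,m_{W,X},\qquad m_{Y,W}\,t=\ee(\<a,W\>)\,t\,m_{Y,W}
\end{equation}
on $W\otimes X\otimes Y$ and $X\otimes Y\otimes W$ respectively.

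Decompose $m_{X,Y}=\sum s_a$ and $m_{Y,Z}=\sum t_{a'}$ in this way. Applying each of the two rules (\ref{weight}), we find
$$
m_{Y,Z}\,m_{X,Y}=\sum_{a,a'}\ee(\<a,Z\>)\,s_at_{a'}=\sum_{a,a'}\ee(\<a',X\>)\,s_at_{a'}.
$$
The products $s_at_{a'}$ with both factors non-zero are linearly independent. Indeed, on $W\otimes X\otimes Y\otimes Z\otimes W'$, conjugation by $m_{W,X}m_{Z,W'}$ multiplies $s_at_{a'}$ by $\ee(\<a',W'\>-\<a,W\>)$, and these are distinct characters of $U\times U$. Hence $\<a,Z\>=\<a',X\>$ whenever $s_a\ne0$ and $t_{a'}\ne0$. As $Z$ is arbitrary, just one $s_a$ is non-zero. Call its index $[X,Y]$. Then (\ref{comm}) holds with the exponent
\begin{equation}\label{bracket}
\psi(X,Y,Z)=\<[X,Y],Z\>=\<[Y,Z],X\>,
\end{equation}
which is an additive function of $\deg Z$.

Let $\sigma_1,\sigma_2$ be the generators of the braid group on three strands, so that $m_{X,Y}=\sigma_1^2$ and $m_{Y,Z}=\sigma_2^2$. Put $y=\sigma_1^{-1}\sigma_2^2\sigma_1$. Transporting (\ref{comm}) from $Y\otimes X\otimes Z$ gives $y\sigma_1^2=\ee(\psi(Y,X,Z))\sigma_1^2y$. But the full twist $\sigma_1^2y\sigma_2^2$ commutes with $\sigma_1^2$, so $\psi(Y,X,Z)+\psi(X,Y,Z)=0$. Exchanging the roles of $\sigma_1$ and $\sigma_2$ gives skew-symmetry in the last two arguments. Thus $\psi$ is a skew-symmetric trilinear function of the degrees, and by (\ref{bracket}) its radical contains $M$.

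If $a=[X,Y]$ then $a\otimes Y\cong Y$, so $\<a,z\>+\<a,Y\>=0$ by (\ref{bal}). This is (\ref{char}).

Finally, suppose that $\deg X$ lies in the radical. Then $[X,Y]=0$ for all simple $Y$, so $m_{X,Y}$ is a scalar, necessarily a root of unity. The $S$-matrix therefore satisfies $|S_{XY}|=\dim X\dim Y$. Since $\sum_Y|S_{XY}|^2=\dim\CC$, we get $\dim X=1$. So $X$ is invertible and $\deg X\in M$. \qed

Observe that $\psi$ determines $M$, and then determines $z$ by (\ref{char}). In particular $z=0$ exactly when $\psi$ is alternating.

We compute the invariant for an abelian group $G$. The formula
$$
\ee(\psi_\w(g,h,k))=\theta_g(h,k)/\theta_g(k,h)
$$
defines an alternating trilinear form on $G$. Let $B^\w$ be its radical. By \cite{MN}, the group-like elements of $D^\w(G)$ are the sums $[\tau,x]=\sum_g\tau(g)e(g)\otimes x$ with $x\in B^\w$ and $\delta\tau=\theta_x$. They are linearly independent and form an abelian extension $\G^\w$ of $B^\w$ by $\widehat G$.

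\begin{prop}\label{double}
For $\M{D^\w(G)}$ with $G$ abelian, $U=\Hom(\G^\w,\BC^*)$. If $\pi:U\to G$ is restriction to $\widehat G$, then $\psi=\pi^*\psi_\w$ and $z=0$. If $g=\pi(u)$ has order $n$ modulo $B^\w$, and $[\tau,g^n]\in\G^\w$, then $q(u)$ is the set of all $t\in\BQ/\BZ$ with
$$
\ee(nt)=u([\tau,g^n])\,\tau(g)^{-1}\prod_{j=1}^{n-1}\w(g,g^j,g).
$$
\end{prop}
\pf A simple module is concentrated at one element $g$, and $[\tau,x]$ acts on it as $\tau(g)\rho(x)$. This is a scalar, since $\psi_\w(g,x,\cdot)=0$. So $\BC[\G^\w]$ is a central subalgebra, and the characters of $\G^\w$ grade the category faithfully. There are $|G||B^\w|=|\G^\w|$ invertible modules, so this grading is universal by (F2).

If $X,Y,Z$ are concentrated at $g,h,k$, then the associator is a scalar, $m_{X,Y}=\rho_X(h)\otimes\rho_Y(g)$ and $m_{Y,Z}=\rho_Y(k)\otimes\rho_Z(h)$. The exponent in (\ref{comm}) is thus $\psi_\w(h,k,g)=\psi_\w(g,h,k)$. The formula for $q$ follows from (\ref{power}) and Lemma \ref{twists}(ii). \qed

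When $\psi_\w=0$, the self-duality of $\G^\w$ identifies $(U,q)$ with the quadratic space $(\G^\w,q_\w)$ of \cite{MN}.

\section{Gauge Equivalence}\label{s4}

We first need a result on quadratic spaces.

\begin{lem}\label{complement}
Let $(E,Q)$ be a non-degenerate finite quadratic space and $A=A^\perp$ a subgroup. If every coset of $A$ contains a zero of $Q$, then $E=A\oplus K$ for a subgroup $K$ with $Q|_K=0$.
\end{lem}
\pf Put $V=E/A$ and identify $A$ with $\widehat V$ by means of $b_Q$. Then $Q|_A$ is evaluation at an element $z\in V$ with $2z=0$, and
\begin{equation}\label{shift}
Q(x+a)=Q(x)+\<a,\bar x+z\>.
\end{equation}
So the hypothesis implies that $nQ(x)=0$ whenever $n(\bar x+z)=0$.

Let $\bar x_0=z$, and suppose that $n\bar x=n\bar y=0$. Then $nQ$ vanishes at $x_0$, $x_0+x$, $x_0+y$ and $x_0+x+y$, so $b_Q(nx,y)=0$. Thus $nx\in A$ annihilates the $n$-torsion of $V$, that is, $nx\in nA$. Every element of $V$ therefore has a lift of the same order, and there is a homomorphic section $s:V\to E$.

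Put $Q_0=Q\circ s$. Then $Q_0(z)=0$, and if $nv=0$ then
$$
nQ_0(v)=nQ_0(v+z)-nb_{Q_0}(v,z)=0.
$$
Choose a basis $v_i$ of $V$. We can now define a bilinear form $\beta$ on $V$ by letting $\beta(v_i,v_j)$ be $b_{Q_0}(v_i,v_j)$, $Q_0(v_i)$ or $0$ according as $i<j$, $i=j$ or $i>j$. It satisfies $\beta(v,v)=Q_0(v)$. Write $\beta(v,z)=\chi(v)/2$ with $\chi:V\to\BZ_2$, and note that $\chi(z)=0$. The form $\beta'(v,v')=\beta(v,v')+\chi(v)\chi(v')/2$ then satisfies $\beta'(v,v+z)=Q_0(v)$. By (\ref{shift}), $Q$ vanishes on the image $K$ of the section $v\mapsto s(v)-\beta'(v,\cdot)$. \qed

An {\em isomorphism} of triples $(U,\psi,q)$ is a group isomorphism which preserves $\psi$ and $q$.

\begin{thm}\label{main}
Two categories $\CC_1$, $\CC_2$ of class two are equivalent if, and only if, $(U_1,\psi_1,q_1)$ and $(U_2,\psi_2,q_2)$ are isomorphic. Moreover, every isomorphism of the triples is induced by an equivalence.
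\end{thm}
\pf An equivalence clearly induces an isomorphism of triples. Conversely, let $j$ be such an isomorphism. It respects $M$, $z$ and $b$. We drop the subscript from the groups attached to $\CC_1$.

For $\g\in\G$ define $\g'\in\G_2$ by $\<\g',ju\>=\<\g,u\>$. By (\ref{recover}), $\deg\g'=j\deg\g$ and $\tw(\g')=\tw(\g)$. Hence
$$
B=\{\g\boxtimes\g'^*\mid\g\in\G\}
$$
is isotropic in $\DD=\CC_1\boxtimes\CC_2^{rev}$. The monodromy of $\g\boxtimes\g'^*$ with a simple object $X\boxtimes Y^*$ is $\<\g,X\>-\<\g',Y\>$. So $X\boxtimes Y^*$ centralizes $B$ exactly when
\begin{equation}\label{match}
\deg Y=j\deg X.
\end{equation}

Let $\NN=\DD_B$. Each $\CC_i$ has dimension $|U||A|$, and $|B|=|U|$, so $\dim\NN=|A|^2$. The group $A\boxtimes1$ centralizes $B$ and meets it trivially. It therefore embeds in $\NN$ as a subgroup $A$ which centralizes itself, and $\NN$ has class two by Remark \ref{crit}.

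Reversing the braiding inverts both monodromies in (\ref{comm}), which does not change the scalar. So on three objects satisfying (\ref{match}), whose first factors have degrees $u,u',u''$, the exponent in (\ref{comm}) is
$$
\psi_1(u,u',u'')+\psi_2(-ju,-ju',-ju'')=0.
$$
The same holds on all summands of their images in $\NN$. By (F4) and Proposition \ref{form}, $\NN$ is pointed. Let $(E,Q)$ be its quadratic space. Then $A=A^\perp$ in $E$, and $E/A=\widehat A=V$.

Given $u\in U$, the equality $q_1(u)=q_2(ju)$ lets us choose simple objects $X$ and $Y$ of degrees $u$ and $ju$ with the same twist. Any simple summand of the image of $X\boxtimes Y^*$ is a zero of $Q$ lying over $\bar u$. Thus Lemma \ref{complement} provides an isotropic complement $K$ to $A$.

By (F4), $K$ defines a connected \'etale algebra in $\NN$, and hence a connected \'etale algebra $R$ in $\DD$ of dimension $|K||B|=\dim\CC_1=\dim\CC_2$. By adjunction, a simple summand of $R$ satisfies (\ref{match}), and its image in $\NN$ contains an element of $K$. If this summand is $X\boxtimes 1$, then $X\in A\cap K$ is trivial. If it is $1\boxtimes Y^*$, then $Y=a'$ for some $a\in A$. Its image in $E$ is $-a$, so again it is trivial.

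Now (F5) applies. Comparing dimensions, we see that $R=\bigoplus X\boxtimes F(X)^*$ for an equivalence $F:\CC_1\to\CC_2$. By (\ref{match}), $F$ induces $j$. \qed

\begin{cor}\label{gauge}
Let $G_1$ be a finite abelian group, $G_2$ any finite group, and $\w_1$, $\w_2$ arbitrary normalized 3-cocycles. Then $D^{\w_1}(G_1)$ and $D^{\w_2}(G_2)$ are gauge equivalent if, and only if, $\M{D^{\w_2}(G_2)}$ has class two and the two triples are isomorphic. If $G_2$ is abelian, the first condition is automatic and both triples are given by Proposition \ref{double}. \qed
\end{cor}

\section{Cubic Spaces}\label{s5}

We now find all the triples which arise from categories. Let $V$ be a finite abelian group and $z\in V$ with $2z=0$. A {\em $z$-form} is a skew-symmetric trilinear form $\psi$ on $V$ satisfying (\ref{char}). An {\em adapted basis} is a decomposition $V=\<v_1\>\oplus\cdots\oplus\<v_r\>$ in which each $v_i$ has prime power order $n_i$ (possibly $1$) and $z\in\<v_1\>$. Such bases exist, because an element of order 2 lies in a cyclic direct summand.

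Let $d_{ijk}$ be the order of $\psi(v_i,v_j,v_k)$, and define $\epsilon_{ij}=\epsilon_{ji}\in\{0,1\}$ by
\begin{equation}\label{eps}
\epsilon_{ij}/2=\psi(v_i,v_j,v_j)=\psi(v_i,v_j,z).
\end{equation}
With $[x]\in\{0,1\}$ the parity of $x$, we define a function on $\BZ^r$ by
$$
\kappa_\psi(x)=\sum_{\substack{i<j<k\\ d_{ijk}\ {\rm even}}}\frac{x_ix_jx_k}{2d_{ijk}}
-\frac18\sum_{i<j}\epsilon_{ij}[x_i][x_j]+\frac1{16}\sum_i\epsilon_{ii}[x_i].
$$
Let $n(x)$ be the order of $z+\sum x_iv_i$. For functions $f,f':\BZ^r\to\BQ/\BZ$ we write $f\equiv f'$ if $n(x)(f(x)-f'(x))=0$ for all $x$. We write $f\approx f'$ if $f\equiv f'+P$ for some quadratic form $P$ on $\BZ^r$. Both relations make sense for functions whose value at $x$ is a coset of $\frac1{n(x)}\BZ/\BZ$. We often use the fact that
\begin{equation}\label{negl}
x_j/d\equiv0\quad\mbox{if $j>1$ and $d$ divides $n_j$.}
\end{equation}

\begin{defn}{\rm
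Let $U$ be a finite abelian group and $\psi$ a skew-symmetric trilinear form on $U$ with radical $M$, which induces a $z$-form on $V=U/M$ for some $z$. Let $q$ assign to each $u\in U$ a coset of $\frac1{n(u)}\BZ/\BZ$, where $n(u)$ is the order of $\bar u+z$. We call $(U,\psi,q)$ a {\em cubic space} if
\begin{enumerate}
\item[(C1)] $q(\sum x_iu_i)\approx\kappa_\psi(x)$ for some generators $u_1,\dots,u_r$ of $U$ whose images form an adapted basis of $V$;
\item[(C2)] the form $b$ on $M$ defined by (\ref{b}) is non-degenerate.
\end{enumerate}}
\end{defn}
Since $\kappa_\psi$ is constant on the preimage of $z$, condition (C1) shows that $b$ is bilinear and independent of $u_0$. A cubic space with $\psi=0$ is simply a non-degenerate quadratic space.

We shall build categories from a few basic pieces. Let $W$ be a finite abelian group and $w\in W$ with $2w=0$. A {\em model} over $(W,w)$ is a category of dimension $|W|^2$ containing $\widehat W$ as a group of invertible objects, with $\tw(a)=\<a,w\>$ for $a\in\widehat W$. By (\ref{bal}) and Remark \ref{crit} it has class two. Monodromy with $\widehat W$ grades it faithfully by $W$, with trivial component $\widehat W$. By (\ref{bracket}) its trilinear form comes from a $w$-form on $W$. As in Lemma \ref{twists}, the twists in degree $y$ form a coset $t(y)$ of $\<\widehat W,y+w\>$. Reversing the braiding changes the signs of degrees and twists, so it replaces $(\psi,t)$ by $(-\psi,-t)$.

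In the next lemma $e_1,e_2,e_3$ is the standard basis of $\BZ_d^3$. The cocycle used for (iii) is modeled on the supercohomology construction of Gu and Wen \cite{GW}. A theory of this kind with $d=4$ appears in \cite{WLG}.

\begin{lem}\label{models}
There are models of the following kinds.
\begin{enumerate}
\item[\rm(i)] $W=\BZ_2$, $w=1$, $\psi(1,1,1)=1/2$ and $t(y)\equiv[y]/16$.
\item[\rm(ii)] $W=\BZ_d^3$ for any prime power $d>1$, $w=0$, and $\psi(e_1,e_2,e_3)$ has order $d$. Here $t\equiv0$ if $d$ is odd, and $t(y)\equiv y_1y_2y_3/2d$ if $d$ is even.
\item[\rm(iii)] $W=\BZ_d^3$ for any power $d\ge4$ of $2$, $w=\frac d2e_1$, and $\psi(e_1,e_2,e_3)$ has order $d$. Here $t(y)\approx y_1y_2y_3/2d$.
\end{enumerate}
\end{lem}
\pf (i) Take the Ising category with twists $0,1/2,1/16$. It is not pointed, so $\psi\ne0$.

(ii) Take $D^\w(W)$ with $\w(g,h,k)=\ee(g_1h_2k_3/d)$. Then $\psi(e_1,e_2,e_3)=1/d$. Let $y\in\BZ^3$ have order $n$ in $W$, and let $l$ be the integer $ny_1y_2y_3/d$. By (\ref{power}), $nt(y)=(n-1)l/2$. This is $0$ for odd $n$ and $l/2$ for even $n$. If $d$ is even and $n$ is odd, then $n=1$ and $y_1y_2y_3/2d$ is an integer. The assertion follows.

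(iii) Let $H$ be the Heisenberg group over $\BZ_d$, with product
$$
(g_1,g_2,g_3)(h_1,h_2,h_3)=(g_1+h_1+\beta(g,h),\,g_2+h_2,\,g_3+h_3),\qquad \beta(g,h)=g_2h_3.
$$
Its commutator subgroup is generated by the central element $c=(1,0,0)$. Modulo 2, $\beta$ is inflated from $\BZ_2^2$, where it represents the product $\alpha_2\alpha_3$ of the two coordinate classes. The class $\alpha_2^2\alpha_3^2=Sq^1(\alpha_2\alpha_3^2)$ vanishes with coefficients in $\BZ_4$. So there is a normalized 3-cochain $\nu$ on $\BZ_2^2$ with values in $\frac14\BZ/\BZ$ and $\delta\nu=\frac12\beta\cup\beta$. We inflate it to $H$. The coboundary of $g\mapsto g_1$ is $-\beta$, so
$$
\w(g,h,k)=\ee\big(\tfrac12g_1\beta(h,k)+\nu(g,h,k)\big)
$$
is a normalized 3-cocycle on $H$. We show that $D^\w(H)$ provides the model.

We have $\theta_{c^s}=(-1)^{s\beta}$ and $\mu_x(c^s,c^{s'})=1$. So for $s\in\BZ_d$ and $\chi\in\widehat H\cong\BZ_d^2$ there is a one-dimensional module $(s,\chi)$ concentrated at $c^s$, with $\rho(g)=(-1)^{sg_1}\chi(g)$. These modules form a group $\BZ_d\times\widehat H$, and $\tw(s,\chi)=s/2$. Identify this group with $\widehat W$ by $\ee(\<(s,\chi),y\>)=\ee(sy_1/d)\chi(0,y_2,y_3)$. We obtain a model over $(W,w)$.

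An irreducible representation of $H$ on which $c$ acts as $-1$ has degree $w$ and is not invertible. By Proposition \ref{form}, $\psi(w,\cdot,\cdot)\ne0$. As $d/2$ is even, $\frac d2\psi(e_1,e_i,e_j)$ vanishes unless $1,i,j$ are distinct. Hence $\psi(e_1,e_2,e_3)$ has order $d$.

Let $X$ be simple of degree $y\in\BZ^3$. After tensoring with an element of $\widehat W$, we may assume that $X_g\ne0$ for $g=(0,y_2,y_3)$. We apply (\ref{power}) with $n=d$. The product there is $\ee(\frac d2\nu(g,g,g))$. This is a sign which depends only on $(y_2,y_3)$ modulo 2 and is trivial at the origin. It therefore equals $\ee(dP(y))$ for a quadratic form $P$ on $\BZ^3$. Also $g^d=c^s$ with $s=\binom d2y_2y_3$ even. So $\rho(g^d)$ is the monodromy of $X$ with $(s,1)$, namely $\ee(y_1y_2y_3/2)$. Putting $f(y)=P(y)+y_1y_2y_3/2d$, we have shown that $dt(y)=df(y)$. If $y\notin2\BZ^3$ then $n(y)=d$, and so $f(y)\in t(y)$.

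Clearly $f(0)\in t(0)$. It remains to prove that $f(ky)\in t(ky)$ when $y\notin2\BZ^3$ and $k$ is even. Choose $X$ of degree $y$ with $\tw(X)=f(y)$. The form $\psi$ vanishes on the subgroup generated by $y$ and $w$, by (\ref{char}) and because $w\in2W$ and $2\psi(u,v,v)=0$. The annihilator $B\subseteq\widehat W$ of this subgroup is isotropic. The category obtained from $B$ by (F4) has class two, by Remark \ref{crit} applied to $\widehat W/B$. Its trilinear form is zero, so it is pointed. If $x$ is a simple summand of the image of $X$, then $x^{\otimes k}$ has twist $k^2f(y)$ and is a summand of the image of $X^{\otimes k}$. Hence $k^2f(y)\in t(ky)$. Finally
$$
f(ky)-k^2f(y)=\frac k2(k-1)y_1y_3\cdot\frac{ky_2}d,
$$
which lies in $\frac1{n(ky)}\BZ$ by (\ref{negl}). \qed

\begin{lem}\label{decomp}
Let $\psi$ be a $z$-form on $V$, and fix an adapted basis. There are finitely many models $\NN_s$ over $(W_s,w_s)$, and homomorphisms $\pi_s:V\to W_s$ with $\pi_s(z)=w_s$, such that
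$$
\sum_s\pi_s^*\psi_s=\psi,\qquad \sum_st_s\circ\pi_s\approx\kappa_\psi.
$$
\end{lem}
\pf The order of $\pi_s(v)+w_s$ divides that of $v+z$, so the relations $\equiv$ and $\approx$ are preserved by pulling back.

Consider a triple $i<j<k$ with $d=d_{ijk}>1$. If $z\ne0$ and $n_1=2$, we consider only triples with $i>1$. Define $\pi:V\to\BZ_d^3$ by $\pi(x)=(x_i,\lambda x_j,x_k)$, with $\lambda$ prime to $d$. If $z\ne0$, $i=1$ and $d=n_1$, then $\pi(z)=\frac d2e_1$ and we use model (iii). Otherwise $\pi(z)=0$ and we use model (ii). For suitable $\lambda$ the pulled back form agrees with $\psi$ at $(v_i,v_j,v_k)$, and it vanishes at the other increasing triples. If $d$ is even then $\lambda$ is odd, so $\lambda x_ix_jx_k/2d\equiv x_ix_jx_k/2d$ by (\ref{negl}). Thus these models supply the corresponding cubic terms of $\kappa_\psi$. There are now three cases.

If $z=0$, then all forms concerned are alternating and all $\epsilon_{ij}$ vanish, so we are done.

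Suppose that $z\ne0$ and $n_1\ge4$. By (\ref{eps}), $\epsilon_{1j}=\epsilon_{jj}=0$ for all $j$, while for $1<j<k$ we have $\epsilon_{jk}=1$ exactly when $d_{1jk}=n_1$. So a $z$-form is determined by its values at increasing triples, and the forms of our models add up to $\psi$. If $\epsilon_{jk}=1$ then $4$ divides $n_j$ and $n_k$. Considering the parities of $x_j$ and $x_k$ in turn, we find from (\ref{negl}) that $[x_j][x_k]/8\equiv x_jx_k/8\approx0$. This disposes of the remaining terms of $\kappa_\psi$.

Suppose finally that $z=v_1$ has order 2. By (\ref{eps}), $\epsilon_{1j}=\epsilon_{jj}$ and $\psi(v_1,v_j,v_k)=\epsilon_{jk}/2$. For a set $S$ of indices $j>1$ with $n_j$ even, let $I_S$ denote model (i) with the map $x\mapsto x_1+\sum_{j\in S}x_j$, and let $-I_S$ denote its reverse. We add the families
$$
I_\emptyset,\qquad I_{j}-I_\emptyset,\qquad I_{jk}-I_j-I_k+I_\emptyset\qquad(1<j<k)
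$$
whenever $\epsilon_{11}$, $\epsilon_{jj}$ or $\epsilon_{jk}$ respectively equals 1. The form of the family beginning with $I_S$ takes the value $1/2$ at those triples of basis elements whose indices other than 1 make up $S$, and vanishes at all other triples. So the total form is $\psi$. The twists of the three families are
$$
\frac{[x_1]}{16},\qquad\frac{[x_j]}{16}-\frac{[x_1][x_j]}8,\qquad-\frac{[x_j][x_k]}8+\frac{[x_1][x_j][x_k]}4 .
$$
Moreover $[x_1][x_j][x_k]/4\equiv x_1x_jx_k/4$. Indeed the difference lies in $\frac12\BZ$, it is an integer if $x_j$ and $x_k$ are both even, and otherwise $n(x)$ is even. So we obtain exactly the remaining terms of $\kappa_\psi$. \qed

The next construction is a form of the product of minimal extensions in \cite{LKW}.

\begin{lem}\label{stack}
Let $V$ be a quotient of a finite abelian group $U$. Let $\CC_0$ be a category faithfully graded by $U$, whose trivial component is pointed with group $\widehat V$. Assume that $a\in\widehat V$ has twist $\<a,z\>$ and has monodromy $\<a,\bar u\>$ with objects of degree $u$. Let $\NN_s$ be models over $(W_s,w_s)$, and let $\pi_s:V\to W_s$ satisfy $\pi_s(z)=w_s$.

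Then there is a category faithfully graded by $U$, with pointed trivial component of dimension $|V|$, whose trilinear form and cosets of twists are those of $\CC_0$ increased by $\sum\pi_s^*\psi_s$ and $\sum t_s\circ\pi_s$ respectively.
\end{lem}
\pf In $\CC_0\boxtimes\NN_1\boxtimes\NN_2\boxtimes\cdots$ consider the group $B$ of objects
$$
\Big(-\sum_s\pi_s^*a_s\Big)\boxtimes a_1\boxtimes a_2\boxtimes\cdots,\qquad a_s\in\widehat W_s.
$$
It is isotropic because $\pi_s(z)=w_s$. A simple object $X\boxtimes Y_1\boxtimes Y_2\boxtimes\cdots$ with $X$ of degree $u$ centralizes $B$ exactly when each $Y_s$ has degree $\pi_s(\bar u)$. Grade the centralizer by $u$. As $B$ lies in degree zero, the category given by (F4) inherits this faithful grading. Its trivial component is pointed, with group $(\widehat V\times\prod\widehat W_s)/B\cong\widehat V$. Twists and the exponents in (\ref{comm}) are additive under $\boxtimes$, and are preserved by the free module functor. \qed

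\begin{thm}\label{exist}
The rule $\CC\mapsto(U,\psi,q)$ is a bijection from equivalence classes of categories of class two onto isomorphism classes of cubic spaces. In a cubic space, {\rm(C1)} holds for every set of generators lying over an adapted basis.
\end{thm}
\pf Let $\CC$ have class two, and let $u_1,\dots,u_r$ be any such generators of $U$. Condition (C2) is Lemma \ref{twists}(iii). Take models for $\psi$ as in Lemma \ref{decomp}, and put $t=\sum t_s\circ\pi_s$. Apply Lemma \ref{stack} to $\CC$ and the reverses of these models. The resulting category has class two and zero trilinear form, so it is pointed. Let $(E,Q)$ be its quadratic space. The grading is a surjection $E\to U$, and we lift each $u_i$ to $\tilde u_i\in E$. Then $q-t\equiv Q(\sum x_i\tilde u_i)$ on $\BZ^r$. Hence $q\approx t\approx\kappa_\psi$, which is (C1).

The rule is injective by Theorem \ref{main}. To prove that it is surjective, let $(U,\psi,q)$ be a cubic space, and choose models and $t$ as before. By (C1), $q-t\equiv P$ for a quadratic form $P$ on $F=\BZ^r$. Let $F_0\subseteq F_M$ be the preimages in $F$ of $0$ and $M$, and let $x_0\in F$ lie over $z$. On $x_0+F_M$ we have the exact equality $P=q-t(z)$. So $b_P$ restricts on $F_M$ to the pull-back of $b$, and $P(x_0+x)=P(x_0)$ for $x\in F_0$.

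Define a quadratic form on $F\oplus\widehat V$ by
$$
Q(x,a)=P(x)+\<a,\bar x+z\>.
$$
An element $(x,a)$ lies in the radical $J$ of $b_Q$ exactly when $x\in F_M$ and $b_P(x,y)=-\<a,\bar y\>$ for all $y\in F$. By (C2), $J$ projects bijectively onto $F_0$. For $(x,a)\in J$ we have, since $2z=0$,
$$
Q(x,a)=P(x)+b_P(x,x_0)=P(x_0+x)-P(x_0)=0.
$$
So $Q$ induces a non-degenerate form on $E=(F\oplus\widehat V)/J$. This group contains $\widehat V$, with quotient $U$.

The pointed category of $(E,Q)$ satisfies the hypotheses of Lemma \ref{stack}, and its twists in degree $u$ form the coset $q(u)-t(\bar u)$. That lemma yields a category $\CC$ of class two, graded by $U$, with form $\psi$ and twists $q$. By Proposition \ref{form}, its invertible objects are the simple objects with degree in $M$. There are $|M||V|=|U|$ of them, so the grading is universal by (F2). \qed

Thus every cubic space with $\psi$ not alternating also occurs. Some of these come from twisted doubles of non-abelian groups, as Lemma \ref{models}(iii) shows. In one important case the form $\psi$ can be recovered from $q$.

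\begin{cor}
Let $\CC$ have class two with $2\psi=0$; for example, let $\CC=\M{D^\w(G)}$ with $G$ an elementary abelian $2$-group. Then any category with the same fusion rules and twists as $\CC$ is equivalent to $\CC$.
\end{cor}
\pf The fusion rules and twists determine the property of having class two, as well as $U$, $M$ and $q$. They also determine $z$, as the class on which $q$ is single-valued. Since $2V=0$, (C1) gives an equality $2q=2\kappa_\psi+2P$ of functions on $\BZ^r$. From the formula for $\kappa_\psi$, the third difference of $2q$ at the origin in the coordinate directions $i,j,k$ (not necessarily distinct) is $\psi(v_i,v_j,v_k)$. So $\psi$ is determined, and Theorem \ref{main} applies. \qed

\begin{example}{\rm
Let $U=\BZ_p^3$ and $\psi=\lambda\det/p$ with $\lambda\in\BZ_p^*$. If $p=2$, then $2q$ may be any function $U\to\frac12\BZ/\BZ$ which vanishes at $0$ and has support of odd size. There are five such functions up to $GL_3(\BZ_2)$. They correspond to the noncommutative doubles of $\BZ_2^3$ (cf.\ \cite{GMN}).

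If $p$ is odd, take $q(x)\equiv(x_1^2+x_2^2+x_3^2)/p^2$. The automorphisms preserving $q$ form an orthogonal group, so $\lambda$ and $\lambda'$ give equivalent categories exactly when $\lambda'=\pm\lambda$. This is the phenomenon found in \cite{LT}. It shows that $\psi$ cannot in general be omitted from Theorem \ref{main}.}
\end{example}

\section{Metabolizers And Homogeneous Groups}\label{s6}

Suppose that $\psi$ is alternating. Then $z=0$, and $q$ restricts to an ordinary non-degenerate quadratic form on $M$. A {\em metabolizer} of the cubic space is a subgroup $L\subseteq M$ with $q|_L=0$ and $|L|^2=|M|$.

\begin{thm}\label{metab}
Let $G$ be a finite abelian group. In the notation of Proposition \ref{double}, the rule $\w\mapsto(U,\psi,q,\ker\pi)$ induces a bijection from the $\Aut(G)$-orbits on $H^3(G,\BC^*)$ onto the isomorphism classes of cubic spaces with $\psi$ alternating, equipped with a metabolizer $L$ such that $U/L\cong G$.
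\end{thm}
\pf Let $(\CC,\Lambda)$ be as in (F6). By Remark \ref{crit}, $\CC$ has class two and $A\subseteq\Lambda$. So $z=0$, and $\Lambda$ is the full preimage in $\G$ of a subgroup $L\subseteq M$. When $z=0$ we have $\tw(\g)=q(\deg\g)$, and always $\dim\CC=|M||A|^2$. Hence the subgroups $\Lambda$ allowed in (F6) are precisely the preimages of the metabolizers. By (\ref{recover}), the annihilator of $\Lambda$ in $U$ is the orthogonal complement of $L$ in $M$, which is $L$. Thus $\widehat\Lambda=U/L$.

By Theorem \ref{main}, two pairs $(\CC,\Lambda)$ are equivalent exactly when the quadruples $(U,\psi,q,L)$ are isomorphic. By Theorem \ref{exist}, every quadruple occurs. Now apply (F6). \qed

Consequently, the pairs $(G',[\w'])$ with $G'$ abelian and $D^{\w'}(G')$ gauge equivalent to a given $D^\w(G)$ correspond, up to isomorphism, to the orbits of $\Aut(U,\psi,q)$ on the metabolizers.

Call $G$ {\em rigid} if $D^\w(G)$ and $D^{\w'}(G)$ are gauge equivalent only when $[\w]$ and $[\w']$ lie in the same $\Aut(G)$-orbit. Recall that a $p$-group is {\em homogeneous} if it is isomorphic to $(\BZ_{p^n})^k$ for some $n$ and $k$.

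\begin{thm}\label{homog}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item[\rm(i)] If every Sylow subgroup of $G$ is homogeneous, then $G$ is rigid.
\item[\rm(ii)] If some Sylow subgroup of rank at least $4$ is not homogeneous, then $G$ is not rigid.
\end{enumerate}
\end{thm}
\pf (i) Let $N$ be the exponent of $G$, and define $f_\w:G\to\BQ/\BZ$ by
$$
\ee(f_\w(g))=\prod_{j=1}^{N-1}\w(g,g^j,g).
$$
By (\ref{power}), $Nq=f_\w\circ\pi$. Suppose that $D^\w(G)$ and $D^{\w'}(G)$ are gauge equivalent, and identify their cubic spaces. We obtain two surjections $\pi,\pi':U\to G$. Both kernels lie in the subgroup
$$
T=\{m\in M\mid Nq(u+m)=Nq(u)\mbox{ for all }u\in U\},
$$
so there are induced surjections $\phi,\phi':G\to U/T$. The pair $(\psi,Nq)$ descends to $U/T$, and its pull-backs along $\phi$ and $\phi'$ are $(\psi_\w,f_\w)$ and $(\psi_{\w'},f_{\w'})$.

By hypothesis $G$ is a projective $\BZ_N$-module. So each of $\phi,\phi'$ is the direct sum of a projective cover of $U/T$ and a zero map. By uniqueness of projective covers and cancellation, $\phi=\phi'\alpha$ for some $\alpha\in\Aut(G)$. The cocycle $\eta=\w/\alpha^*\w'$ then has $\psi_\eta=0$ and $f_\eta=0$.

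Thus $\M{D^\eta(G)}$ is pointed, and its quadratic space $(E,Q)$ satisfies $NQ=0$ and $E/\widehat G=G$. By (\ref{shift}), $Q$ has a zero over each element of order $N$. Every element of $G$ is a multiple of such an element, so $Q$ has a zero in every coset of $\widehat G$. By Lemma \ref{complement}, $\widehat G$ has an isotropic complement. Hence $(E,Q,\widehat G)$ is isomorphic to the corresponding triple for the trivial cocycle, and $[\eta]$ is trivial by (F3) and (F6).

(ii) Write $G=\BZ_{p^k}\times\BZ_{p^l}\times H$, where $k\ne l$ are positive and $H$ has a subgroup $H_0$ with $H/H_0\cong\BZ_p^2$. Let $n=k+l$, and put
$$
E=\BZ_{p^n}\times\BZ_{p^n}\times H\times\widehat H,\qquad Q(x,y,h,\chi)=xy/p^n+\<\chi,h\>.
$$
The subgroup $A=0\times p^{n-1}\BZ_{p^n}\times0\times\widehat{H/H_0}$ is isotropic. We have
$$
A^\perp=p\BZ_{p^n}\times\BZ_{p^n}\times H_0\times\widehat H,\qquad V=E/A^\perp\cong\BZ_p^3.
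$$
Apply Lemma \ref{stack} to the pointed category of $(E,Q)$ and model (ii) with $d=p$. As in the proof of Theorem \ref{exist}, we obtain a cubic space with $\psi$ alternating, $U=E/A$, $M=A^\perp/A$ and $q|_M=Q$. The subgroups
$$
p^k\BZ_{p^n}\times p^l\BZ_{p^n}\times0\times\widehat H,\qquad p^l\BZ_{p^n}\times p^k\BZ_{p^n}\times0\times\widehat H
$$
contain $A$, and define metabolizers $L_1$, $L_2$ with $U/L_i\cong G$. By Theorems \ref{metab} and \ref{main} they give cocycles $\w_1$, $\w_2$ on $G$ with gauge equivalent doubles. However, the radical of $\psi_{\w_i}$ is $M/L_i$, and
$$
M/L_1\cong\BZ_{p^{k-1}}\times\BZ_{p^l}\times H_0,\qquad M/L_2\cong\BZ_{p^{l-1}}\times\BZ_{p^k}\times H_0.
$$
These groups are not isomorphic, since $k\ne l$. So $[\w_1]$ and $[\w_2]$ lie in different orbits. \qed

\end{document}
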